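# Obstructions to a finite strong cop number under a polynomial isoperimetric inequality

Claude

*Autonomous unpublished manuscript*

**Abstract.** The strong cop number of a graph is a quasi-isometry invariant defined by a pursuit game. It equals 1 exactly for Gromov hyperbolic graphs. Lee, Martínez-Pedroza and Rodríguez-Quinche asked whether a finitely generated group can have a strong cop number other than 1 and $\infty$, and Appenzeller and Klinge excluded this for CAT(0) groups. We exclude it for every group with a polynomial Dehn function, and more generally for every graph with a polynomial isoperimetric inequality. In such a graph, non-hyperbolicity forces large grid minors in the asymptotic cones and allows the robber to evade any number of cops. For graphs, "polynomial" cannot be replaced by "exponential".

## 1 Introduction

Gromov hyperbolicity can be recognized by a game. In the game of Lee, Martínez-Pedroza and Rodríguez-Quinche [16], slow cops with a long reach try to drive a fast robber permanently out of a ball of a graph $X$. The least number of cops who can do so is the *strong cop number* $\mathrm{sCop}(X)$. It is invariant under quasi-isometries, so it is defined for finitely generated groups, and it equals 1 exactly when $X$ is hyperbolic [2, 9, 16]. Every positive integer is the strong cop number of some graph. Question K of [16] asks whether a group can have a value other than 1 or $\infty$. Appenzeller and Klinge [2] single this out as the main remaining question about the invariant.

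Part of our motivation is the description of hyperbolicity by obstructions, due to Dragan and Guarnera [6]. A graph has the same hyperbolicity as its injective hull [15], which is a Helly graph. They show that a finite Helly graph has large hyperbolicity exactly when it contains a large isometric piece of the King-grid. A robber could evade many cops on such a grid. However, the grid lies in the hull, and he has to move in the graph itself. For example, the hull of a long cycle contains a large King-grid, but two cops suffice on the cycle. When does a grid in the hull force grid-like connectivity in the graph?

We show that this happens whenever closed walks can be filled with polynomially many cells.

**Theorem 1.** *Let $X$ be a connected graph with a polynomial isoperimetric inequality. Then either*

- *$X$ is hyperbolic and $\mathrm{sCop}(X)=1$, or*
- *$\mathrm{sCop}(X)=\infty$ and, for every $r$, some asymptotic cone of $X$ contains a finite graph with the $r\times r$ grid as a minor.*

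This settles Question K for all groups with a polynomial Dehn function. They include automatic groups [8] and groups all of whose asymptotic cones are simply connected [12]. For finitely presented groups, a polynomial bound along a subsequence is enough (Corollary 1).

We do not settle Question K for all groups. Our proof does not cover infinitely presented groups, or Dehn functions that eventually exceed every polynomial. It uses neither symmetry nor bounded degrees, and in that generality some such restriction is necessary: Proposition 1 gives a graph of bounded degree with exponential fillings and strong cop number 2.

The proof compares two bounds on the chords needed to triangulate a closed walk. A large defect in the four-point condition for hyperbolicity forces a long chord. On the other hand, if finitely many cops win, then a filling can be traded for one with far fewer vertices and only slightly longer edges. Repeating this trade turns a filling of polynomial size into a triangulation with short chords.

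Previously, the dichotomy was known for CAT(0) groups [2]. The value $\infty$ was known for $\mathbb Z^2$ [2, 9], and hence for groups containing a quasi-isometrically embedded plane [9]. It was also known for several specific families, including lamplighter groups, solvable Baumslag–Solitar groups and branch groups [2]. For the *weak* cop number, where the cops choose their reach before they know the robber's speed, the dichotomy was proved for finitely presented groups by Esperet, Gahlawat and Giocanti [9], and for all finitely generated groups by Lehner [17]. The strong game requires more control, since one speed of the robber has to work at arbitrarily large scales.

Several ingredients have precedents. Triangulations with short chords were used to characterize hyperbolic groups by Gilman [11]. Cutting fillings to improve an isoperimetric inequality is the method of [3, 19], and Hume and Mackay [13] relate fillings to separators. Our robber follows a haven, as in [21], and moves in long phases, as in [2]. The recursive use of balanced separators made of balls, at a logarithmic cost, appears in [1]. A different game characterizing hyperbolicity is studied in [5].

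## 2 Preliminaries

Throughout, $X$ is a connected graph, possibly infinite, and $d$ is its shortest-path metric. A set of vertices is *connected* if it induces a connected subgraph. For four vertices, $hb(u,v,w,x)$ is half the difference between the two largest of the sums $d(u,v)+d(w,x)$, $d(u,w)+d(v,x)$ and $d(u,x)+d(v,w)$. The graph is *hyperbolic* if $hb$ is bounded. The *King-grid* has vertex set $\mathbb Z^2$, with distinct vertices adjacent when each coordinate differs by at most 1.

The game has a base vertex $o$ and five parameters: the number $n$ of cops, their speed $\sigma$ and reach $\rho$, the robber's speed $\psi$, and a radius $R$. The cops choose their positions, and then the robber chooses his. In each *stage*, every cop walks along at most $\sigma$ edges, and then the robber walks along at most $\psi$ edges. He is captured if he is ever within distance $\rho$ of a cop. The cops win if they capture him, or if from some stage on he stays at distance more than $R$ from $o$. The number $\mathrm{sCop}(X)$ is the least $n$ such that
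$$\exists\sigma\ \forall\psi\ \exists\rho\ \forall R:\quad n\text{ cops have a winning strategy},$$
and it is $\infty$ if there is no such $n$. It does not depend on $o$.

An *asymptotic cone* of $X$ is an ultralimit of pointed spaces $(X,d/s_k,x_k)$ with $s_k\to\infty$. It is a geodesic space, and it is a real tree exactly when $hb$ vanishes on it. We use the following published results.

**Lemma 1** ([9, 16]). *$\mathrm{sCop}(X)=1$ if and only if $X$ is hyperbolic.*

**Lemma 2** ([7, 12, 14]). *A connected graph is hyperbolic if and only if all its asymptotic cones are real trees. A finitely presented group is hyperbolic if at least one of its asymptotic cones is a real tree.*

**Lemma 3** ([18]). *There is a constant $c$ such that, for every $M\ge1$, every planar graph with $I$ vertices has a set of at most $cI/\sqrt M$ vertices whose removal leaves only components with at most $M$ vertices.*

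**Lemma 4** ([20, 21]). *For every $r$ there is an $n$ with the following property. If a finite graph has a family of pairwise intersecting connected subgraphs such that no $n$ vertices meet all members, then it has the $r\times r$ grid as a minor.*

Let $\gamma=(x_1,\dots,x_\ell)$, $\ell\ge3$, be a closed walk in $X$. A *filling* of $\gamma$ is a finite connected plane multigraph $T$, with loops allowed, together with a map $\varphi:V(T)\to V(X)$, such that

- the outer face is bounded by a cycle $B=(b_1,\dots,b_\ell)$ with $\varphi(b_i)=x_i$;
- every inner face is bounded by a closed walk with at most three edges.

The *length* of an edge $ab$ of $T$ is $d(\varphi(a),\varphi(b))$. The *mesh* of the filling is the largest length of an edge. Its *size* is the number of *inner* vertices, that is, vertices not on $B$.

If a connected set contains at most one vertex of $B$, then contracting a spanning tree of this set preserves the outer cycle and does not lengthen any face. So it gives another filling of $\gamma$, once an image is chosen for the new vertex. If the set contains a vertex of $B$, we keep the image of that vertex.

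We say that $X$ has a *polynomial isoperimetric inequality* if there are $s,A,q\geq 1$ such that every closed walk of length $\ell\ge3$ has a filling of mesh at most $s$ and size at most $A\ell^q$.

This agrees with the usual notion for groups. Suppose that $X$ is the Cayley graph of a finite presentation with Dehn function $\Delta$. Take a minimal van Kampen diagram for $\gamma$, surround it by a collar of $\ell$ quadrilaterals, and triangulate all inner faces by diagonals. This gives a filling of mesh $O(1)$ and size $O(\ell+\Delta(\ell))$.

The next lemma is standard (compare [22]).

**Lemma 5.** *Let $S$ be a connected set in a filling $T$, and let $Q$ be a component of $T-S$. Then the vertices of $Q$ with a neighbor in $S$ form a connected set.*

*Proof.* Suppose that this set is the union of two disjoint nonempty sets $N_1,N_2$ with no edge between them. Let $E_1$ consist of the edges between $S$ and $N_1$. The boundary of an inner face crosses between $Q$ and its complement either zero times or twice. In the second case, the two ends in $Q$ are equal or adjacent, so both crossing edges lie in $E_1$ or neither does.

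The inner faces generate the cycle space modulo 2. Hence every cycle has an even number of edges in $E_1$. But an edge from $S$ to $N_1$ and an edge from $S$ to $N_2$, joined by paths in $S$ and in $Q$, form a cycle with exactly one edge in $E_1$. ∎

For a positive integer $s$, an *$s$-graph* is a finite connected graph $C$ with a map $\varphi:V(C)\to V(X)$ that sends adjacent vertices to vertices at distance at most $s$.

**Lemma 6.** *If the image of an $s$-graph lies within distance $5s$ of a set $P$ with $|P|\le k$, then this image has diameter at most $11ks$.*

*Proof.* Assign to each vertex a point of $P$ within distance $5s$ of its image. Follow a path between two given vertices as follows: jump to the last vertex of the path that has the same assigned point as the current vertex, traverse one more edge if there is one, and repeat. Each repetition moves the image by at most $11s$ and uses a new point of $P$. ∎

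## 3 Balanced separators govern the mesh of a filling

We first extract from the game the only property of it that we need. Let $(C,\varphi)$ be an $s$-graph and let $W\subseteq V(C)$ be nonempty. For $P\subseteq V(X)$, put
$$Z(P)=\{v\in V(C): d(\varphi(v),P)\le 4s\}.$$
We say that $P$ *splits* $W$ if no component of $C-Z(P)$ contains more than half of $W$.

The graph $X$ is *$(n,M,s)$-splittable* if, in every $s$-graph with at most $M$ vertices, every nonempty set $W$ is split by some $P$ with $|P|\le n$. It is *$n$-splittable* if, for every $M$, it is $(n,M,s)$-splittable for all sufficiently large $s$.

**Lemma 7.** *If $\mathrm{sCop}(X)\le n$, then $X$ is $n$-splittable.*

*Proof.* Suppose that, for some $M$, the graph is not $(n,M,s)$-splittable for arbitrarily large $s$. We describe a winning strategy for the robber against at most $n$ cops.

Given $\sigma$, he chooses $\psi=2M\sigma$. Given $\rho$, he chooses $s\ge\max\{\sigma,\rho\}$ and an $s$-graph $(C,\varphi)$, with at most $M$ vertices, containing a nonempty set $W$ that no set of at most $n$ points splits. He fixes a shortest path in $X$ for each edge of $C$. He then chooses $R$ so that the ball of radius $R$ about $o$ contains $\varphi(V(C))$ and all these paths.

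For $|P|\le n$, let $\beta(P)$ be the component of $C-Z(P)$ that contains more than half of $W$. Any two sets of this form intersect. Put $\tau=\lfloor s/\sigma\rfloor\ge s/(2\sigma)$. Let $P_i$ be the set of positions of the cops after $i\tau$ stages, and put $P_{-1}=P_0$.

The robber ensures that after $i\tau$ stages he stands on the image of a vertex of $\beta(P_{i-1})$. For $i=0$, he simply starts there. During the next $\tau$ stages, he follows the image of a path in $\beta(P_{i-1})$ to a vertex of $\beta(P_{i-1})\cap\beta(P_i)$. He has enough time, because the route has length less than $Ms\le\psi\tau$.

Every vertex of the route is at distance more than $3s$ from $P_{i-1}$, whereas during these stages the cops remain within distance $2s$ of $P_{i-1}$. Thus he is never captured, and he never leaves the ball. ∎

The following lemma is the main step. It reduces the size of a filling by a power of $M$, while the mesh grows only by a power of $\log M$.

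**Lemma 8.** *Let $X$ be $(n,M,s)$-splittable, and put $m=\lfloor\log_2M\rfloor+1$. If a closed walk $\gamma$ has a filling of mesh at most $s$ and size $I$, then it has a filling of mesh at most $88nm^2s$ and size at most $cI/\sqrt M$.*

*Proof.* Put $D=11nms$. A *marked filling* is a filling $(T,\varphi)$ of $\gamma$ together with a set $U\supseteq V(B)$ of *terminals* such that

- (a) at most $cI/\sqrt M$ inner vertices are terminals;
- (b) every component of $T-U$ has at most $M$ vertices;
- (c) edges between non-terminals have length at most $s$, and all other edges have length at most $2D$.

Lemma 3, applied to the inner vertices of the given filling, shows that marked fillings exist. Choose one with the fewest vertices.

**Claim.** *Let $S$ be a connected set of non-terminals that has no terminal neighbor and satisfies $\operatorname{diam}\varphi(S)\le D$. Then all terminals lie in the same component of $T-S$.*

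Let $Q$ be the component of $T-S$ that contains $B$, and suppose that some terminal lies outside $Q$. The set $V(T)\setminus Q$ is connected and disjoint from $B$. Contract it to a single vertex, declare this vertex a terminal, and map it to any point of $\varphi(S)$.

The number of terminals does not increase, and (b) is preserved. Every edge from the new vertex to $Q$ comes from an edge between $S$ and a non-terminal, so its new length is at most $D+s\le2D$. We have obtained a marked filling with fewer vertices. This contradiction proves the Claim.

We now grow a *cluster* around each terminal in $m$ rounds. Initially, each cluster consists of its terminal alone. Vertices that belong to no cluster are *free*, and a *free component* is a component of the subgraph that they induce. Let $W$ be the set of non-terminals that have a terminal neighbor. After round $j$, the following will hold.

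1. The clusters are disjoint and connected. The image of each vertex of a cluster is within distance $3jD$ of the image of its terminal.
2. Every free component $C$ satisfies $|C\cap W|\le M/2^j$.
3. For every free component $C$, there is a set $P_C\subseteq V(X)$ with $|P_C|\le nj$ such that every non-terminal neighbor of $C$ is mapped within distance $4s$ of $P_C$.

These statements hold for $j=0$. In round $j+1$, we treat every free component $C$ with $C\cap W\ne\emptyset$ as follows.

By (b) and (c), $C$ is an $s$-graph with at most $M$ vertices. Choose $P$ with $|P|\le n$ that splits $C\cap W$, and let $Z=Z(P)\subseteq C$. By Lemma 6, the image of each component of $Z$ has diameter at most $D$. Call a component of $Z$ *attached* if it has a neighbor outside $C$, and an *island* otherwise. Such a neighbor already belongs to a cluster. We add each attached component to the cluster of one such neighbor, and we leave the islands free.

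Statement 1 is preserved, since the connecting edge has length at most $2D$ and the image of the added set has diameter at most $D$. Statement 3 is preserved by taking $P_C\cup P$ for each free component that arises from $C$.

For statement 2, it suffices to show that two vertices $a,b\in C\cap W$ in the same new free component lie in the same component of $C-Z$. Neither of them lies in an island, since both have terminal neighbors. Join them by a walk in the new free component with as few visits to $Z$ as possible, and suppose that this walk meets an island $S$.

The Claim applies to $S$. Hence all terminals, and therefore also $a$ and $b$, lie in one component $Q$ of $T-S$. The vertex of the walk just before its first visit to $S$, and the vertex just after its last visit, are neighbors of $S$ in $Q$. By Lemma 5, they can be joined through neighbors of $S$. All neighbors of $S$ lie in $C\setminus Z$, because $S$ is an island. This gives a walk with fewer visits to $Z$, a contradiction. So the walk avoids $Z$, and statement 2 follows.

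After $m$ rounds, let $C$ be a free component. Since $2^m>M$, it has no terminal neighbor. We show that $T-C$ is connected.

Every component of $T-C$ contains a neighbor of $C$, hence a whole cluster, and hence a terminal. Let $Q$ be the component containing $B$, and let $S\subseteq C$ be the set of neighbors of $Q$. The complement of $Q$ is connected, so $S$ is connected by Lemma 5. By statement 3 and (c), $\varphi(S)$ lies within distance $5s$ of $P_C$. Thus it has diameter at most $D$, by Lemma 6. If $T-C$ had a second component, then $S$ would separate a terminal from $B$, contrary to the Claim.

By Lemma 5 again, the set $N(C)$ of neighbors of $C$ is connected. It consists of non-terminals, so statement 3 and Lemma 6 give
$$\operatorname{diam}\varphi(N(C))\le D. \tag{1}$$
Add $C$ to the cluster of any one of its neighbors, and do the same for every other free component. The clusters now partition $V(T)$ into connected sets, each containing exactly one terminal. Contract each cluster and give it the image of its terminal. By (a), the resulting filling has size at most $cI/\sqrt M$.

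It remains to bound the mesh. An edge between two vertices that were in clusters after round $m$ now has length at most $3mD+2D+3mD$. An edge between a free component $C$ and $N(C)$ now has length at most $3mD+D+3mD$, by (1). Edges within a free component now have length 0. So the mesh is at most $8mD=88nm^2s$. ∎

Iterating Lemma 8 removes all inner vertices.

**Theorem 2.** *Let $X$ be $n$-splittable; by Lemma 7, this holds if $\mathrm{sCop}(X)\le n$. For all $p,s\ge1$ there is a constant $L$ with the following property. Every closed walk that has a filling of mesh at most $s$ and size $I$ also has a filling of size $0$ and mesh at most $L(1+I)^{1/p}$.*

*Proof.* The number $K=88n(\lfloor\log_2M\rfloor+1)^2$ grows polylogarithmically in $M$. So we can fix $M$ with $c/\sqrt M\le K^{-p}$. Choose an integer $s_0\ge s$ such that $X$ is $(n,M,t)$-splittable for all $t\ge s_0$.

Applying Lemma 8 successively at the scales $s_0,Ks_0,K^2s_0,\dots$, we obtain for every $j$ a filling of mesh at most $K^js_0$ and size at most $IK^{-pj}$. Take the least $j\geq 0$ with $K^{pj}>I$. Then the size is 0, and the mesh is at most $Ks_0(1+I)^{1/p}$. ∎

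## 4 Under polynomial isoperimetry, grids are the only obstructions to a finite strong cop number

The four-point condition now supplies the opposite bound on the mesh. The obstructions of [6] are tilted rectangles in the King-grid. In the next proof we map $X$ to the King-grid so that a geodesic quadrilateral goes around such a rectangle. The map is explicit, so the injective hull itself does not have to be constructed.

**Lemma 9.** *Suppose that $hb(u,v,w,x)=k>0$ and that $d(u,w)+d(v,x)$ is the largest of the three sums. Let $\gamma$ be a closed walk made of shortest paths $P(u,v)$, $P(v,w)$, $P(w,x)$ and $P(x,u)$. Then every filling of $\gamma$ of size $0$ has mesh at least $k$.*

*Proof.* The map $z\mapsto(d(z,u),d(z,v))$ from $X$ to the King-grid does not increase distances. Consider the diagonal coordinates
$$f_+(z)=d(z,u)+d(z,v),\qquad f_-(z)=d(z,u)-d(z,v).$$
Each changes by at most 2 along an edge. The triangle inequality gives
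$$
\begin{aligned}
f_+&=d(u,v) &&\text{on }P(u,v), & f_+&\ge d(u,w)+d(v,x)-d(w,x)&&\text{on }P(w,x),\\
f_-&\le d(u,x)-d(v,x)&&\text{on }P(x,u), & f_-&\ge d(u,w)-d(v,w)&&\text{on }P(v,w).
\end{aligned}
$$
In each row, the two bounds differ by at least $2k$. Hence opposite sides of $\gamma$ are at distance at least $k$ in $X$.

Since $k>0$, the four vertices are distinct. Let $B_1,B_2,B_3,B_4$ be the arcs of the outer cycle that correspond to the four sides, in order. Suppose that the mesh is less than $k$. Then no edge joins $B_1$ to $B_3$, and no edge joins $B_2$ to $B_4$.

There are no inner vertices, so $T-B_1$ is connected. By Lemma 5, the neighbors of $B_1$ in $T-B_1$ form a connected set. This set avoids $B_3$, so it lies in $B_2\cup B_4$, and it meets both of these disjoint arcs. Thus some edge joins $B_2$ to $B_4$, a contradiction. ∎

A failure of splittability can also be seen in an asymptotic cone.

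**Lemma 10.** *Let $r$ and $n$ be as in Lemma 4. If $X$ is not $n$-splittable, then some asymptotic cone of $X$ contains a topologically embedded finite graph that has the $r\times r$ grid as a minor.*

*Proof.* There are $M$, a sequence $s_k\to\infty$, and $s_k$-graphs $(C_k,\varphi_k)$ with at most $M$ vertices, each containing a nonempty set $W_k$ that no set of at most $n$ points splits. After passing to a subsequence, we may assume that $(C_k,W_k)=(C,W)$ for all $k$. Take a cone with scales $s_k$ and base points in $\varphi_k(V(C))$. The maps $\varphi_k$ have an ultralimit $\varphi$, which sends adjacent vertices to points at distance at most 1.

Choose a geodesic for each edge of $C$, one at a time, so that their union stays a finite graph with geodesic edges. To arrange this, start with any geodesic between the required ends. For each existing edge $e$ in turn, replace the part between its first and last points on $e$ by the corresponding segment of $e$. The result is still a geodesic, and its intersection with the existing graph has finitely many components. Let $\Gamma$ be the final union, subdivided so that it is a simple graph and all points of $\varphi(V(C))$ are vertices.

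Consider the images in $\Gamma$ of the connected subgraphs of $C$ that contain more than half of $W$. They are connected and pairwise intersecting. Let $P$ be a set of at most $n$ vertices of $\Gamma$, represented by sets $P_k\subseteq V(X)$. For each $k$, some component of $C-Z(P_k)$ contains more than half of $W$. Since $C$ is finite, this is the same subgraph for almost all $k$ with respect to the ultrafilter. Its vertices are mapped by $\varphi$ to points at distance at least 4 from $P$, so its image in $\Gamma$ avoids $P$. Lemma 4 now applies. ∎

Combining Theorem 2 with Lemmas 9 and 10, we obtain the following characterization, which contains Theorem 1.

**Theorem 3.** *For a connected graph $X$ with a polynomial isoperimetric inequality, the following statements are equivalent:*

- *(i) $X$ is hyperbolic;*
- *(ii) $\mathrm{sCop}(X)=1$;*
- *(iii) $\mathrm{sCop}(X)<\infty$;*
- *(iv) $X$ is $n$-splittable for some $n$;*
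- *(v) for some $r$, no asymptotic cone of $X$ contains a topologically embedded finite graph with the $r\times r$ grid as a minor.*

*Proof.* Lemmas 1 and 7 give (i) ⇒ (ii) ⇒ (iii) ⇒ (iv). A real tree contains no cycle, so Lemma 2 gives (i) ⇒ (v). Lemma 10 gives (v) ⇒ (iv).

Assume (iv), and let $s,A,q$ be the constants of the isoperimetric inequality. Consider four vertices with $hb>0$ whose pairwise distances are at most $t$. The closed walk of Lemma 9 has length at most $4t$. By Theorem 2 with $p=2q$, and by Lemma 9,
$$hb(u,v,w,x)\le L\bigl(1+A(4t)^q\bigr)^{1/(2q)}=O(\sqrt t).$$
Hence $hb$ vanishes on every asymptotic cone of $X$, and (i) follows from Lemma 2. ∎

For groups, the polynomial bound is needed only along a subsequence.

**Corollary 1.** *Let $G$ be a finitely presented group with Dehn function $\Delta$. If, for some $q$, the inequality $\Delta(\ell)\le\ell^q$ holds for infinitely many $\ell$, then $\mathrm{sCop}(G)\in\{1,\infty\}$.*

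*Proof.* Suppose that $\mathrm{sCop}(G)<\infty$ and that $\Delta(\ell_k)\le\ell_k^q$, where $q\ge1$ and $\ell_k\to\infty$. Closed walks of length at most $\ell_k$ have fillings of bounded mesh and size $O(\ell_k^q)$. By Theorem 2 and Lemma 9, every four vertices with pairwise distances at most $\ell_k/4$ have $hb=O(\sqrt{\ell_k})$. So any asymptotic cone with scales $\ell_k^{3/4}$ is a real tree. By Lemmas 2 and 1, $\mathrm{sCop}(G)=1$. ∎

The next corollary gives two cases in which the proof does not depend on finding a flat or a particular subgroup.

**Corollary 2.** *Let $G$ be an automatic group, or a finitely presented kernel of an epimorphism from a hyperbolic group onto $\mathbb Z$. If $G$ is not hyperbolic, then $\mathrm{sCop}(G)=\infty$.*

*Proof.* These groups have polynomial Dehn functions, by [8] and [10] respectively. Apply Theorem 3. ∎

In particular, Brady's non-hyperbolic finitely presented subgroup of a hyperbolic group [4] has infinite strong cop number, although it contains neither $\mathbb Z^2$ nor any other Baumslag–Solitar group.

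Finally, we show that exponential fillings are not enough. Let $Y$ be the graph with vertex set $\mathbb Z^2$ in which $(i,z)$ is adjacent to $(i+1,z)$, and to $(\lfloor i/2\rfloor,z')$ whenever $|z-z'|=1$ and $|z'|=|z|+1$. It consists of two binary horoballs glued along their boundary line.

**Proposition 1.** *The graph $Y$ is a plane graph of maximum degree 5 whose faces have length at most 4. Every cycle of length $\ell$ encloses $2^{O(\ell)}$ faces, and $\mathrm{sCop}(Y)=2$.*

*Proof.* Draw $(i,z)$ at the point $((i+\tfrac12)2^{|z|},z)$, with straight edges. The faces are triangles and quadrilaterals. Consider a cycle of length $\ell$, and let $h$ be the maximum of $|z|$ on it. Its bounding box has width at most $\ell2^h$ and meets at most $\ell+1$ rows. In each of these rows, consecutive vertices are at least $2^{h-\ell}$ apart. This bounds the number of enclosed vertices, and hence of enclosed faces.

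For the vertices $(0,0)$, $(0,h)$, $(2^h,0)$ and $(0,-h)$, one distance sum equals $2h+d((0,0),(2^h,0))$, and the other two are at most $2h+1$. Since $Y$ is locally finite, $d((0,0),(2^h,0))\to\infty$. So $Y$ is not hyperbolic, and $\mathrm{sCop}(Y)\ge2$ by Lemma 1.

We give a winning strategy for two cops with $\sigma=2$, $\rho=2\psi$ and $o=(0,0)$. For $v=(i,z)$, put $\xi(v)=i2^{|z|}$ and $\pi_h(v)=\lfloor\xi(v)/2^h\rfloor$. Along an edge whose ends both have $|z|\le t$, the value of $\xi$ changes by at most $2^t$.

The cops wait at $(0,\pm H)$, where $H=2(R+\psi)$. If the robber is never within distance $R+\psi$ of $o$ at the start of a stage, they win. Otherwise, at such a moment his position $v$ satisfies $|\pi_H(v)|\le1$, and the cops move to $(\pi_H(v),\pm H)$.

Suppose that the cops have just moved to $(\pi_h(v),\pm h)$, where $v=(i,z)$ is the robber's position and $|z|\le h$. One cop is then at distance $h-|z|$ from $v$. Unless the robber is captured, $|z|<h-2\psi$, so during his next move his second coordinate has absolute value at most $h-\psi-1$. Hence $\xi$ changes by at most $\psi2^{h-\psi-1}\le2^{h-1}$. His new position $v'$ therefore satisfies $|\pi_{h-1}(v')-\pi_{h-1}(v)|\le1$. In two steps the cops reach $(\pi_{h-1}(v'),\pm(h-1))$, which restores the situation with $h-1$ in place of $h$. They capture the robber at the latest when $h\le2\psi$. ∎
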